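\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calA{\mathscr{A}}
\def\calD{\mathscr{D}}
\def\ve{\varepsilon}
\def\bConf{\overline{C}}
\def\wLambda{\widehat{\Lambda}}
\def\wM{\widetilde{M}}
\def\one{\mathbf{1}}

\begin{document}

\title[Invariance of the Morse homotopy invariant]{A short proof of the invariance of the Morse homotopy invariant of 3-manifolds with $b_1=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watanabe attached to a closed oriented 3-manifold with $b_1=1$ a weighted count of gradient flow-graphs, with values in Jacobi diagrams colored by rational functions. We give a short proof that this count is a topological invariant. The proof uses no Cerf theory, no gluing of flow-lines and no bounding 4-manifold. It also shows that the correction term in Watanabe's definition is zero.
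\end{abstract}
\maketitle

\section{\bf Introduction}

Fukaya \cite{Fu} modelled the 2-loop term of Chern--Simons perturbation theory by a count of graphs whose edges are gradient lines. Watanabe extended this count to all orders, first for homology spheres \cite{Wa1} and then for 3-manifolds $M$ with $b_1(M)=1$ \cite{Wa2}. The main theorem of \cite{Wa2} says that a corrected and symmetrized version $\widetilde z_{2k}$ of the count $z_{2k}$ is a topological invariant. Its proof follows the flow-graphs through the bifurcations of a 1-parameter family of functions and rests on the analysis of moduli spaces in \cite{Wa1}. Self-loops need a separate argument, and the correction term needs a cobordism argument.

In this paper we prove that $z_{2k}$ itself is an invariant and that $\widetilde z_{2k}=2^{3k}z_{2k}$ (Theorem~\ref{thm:1}). There are two simplifications. The first is algebraic. Since $1-t$ is an invertible color, graphs with a self-loop are zero in the target space, and so are graphs with all edges colored by $1$ (Lemma~\ref{lem:zero}). This removes the self-loops, the anomaly and its correction. The second is geometric. We flow the diagonal of $M\times M$ for a \emph{finite} time and cap it off by a chain that is supplied by the Thom isomorphism (Lemma~\ref{lem:form}). This turns the count into an integral, without a manifold structure on any compactified space of flow-lines. One application of Stokes' theorem then gives the independence of all choices at once.

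The closest earlier work is that of Shimizu \cite{Sh}, who identified the count for rational homology spheres with a configuration space integral, using compactified spaces of flow-lines and an anomaly term. We follow his general plan. Morse propagators are due to Lescop and Kuperberg \cite{Les2} and to Watanabe \cite{Wa1}, equivariant propagators to Lescop \cite{Les1}, and the idea of flowing the diagonal as a current to Harvey and Lawson \cite{HL}. Our splitting of a propagator into a scalar singular part and a twisted smooth part is modelled on Bott--Cattaneo \cite{BC} and Cattaneo--Shimizu \cite{CS}. Kodani and Liu \cite{KL} treat higher orders in that setting, where they remove self-loops by a special choice of propagator. The cancellation of faces in Lemma~\ref{lem:stokes} is Kontsevich's argument \cite{Ko,KT}. The identity (\ref{eq:cot}) is the one that makes a Cayley transform solve the modified Yang--Baxter equation \cite{ST}, and its use for arbitrary graphs was suggested by Vogel's insertion of diagrams at a vertex \cite{Vo}. We have not found Lemma~\ref{lem:zero}(2) in the literature.

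From \cite{Wa1,Wa2} we take only definitions and sign conventions. Besides textbook topology, we use the Fulton--MacPherson compactification, de Rham's smoothing operator and the compactness theorem for gradient lines. These are stated below.

\section{\bf Preliminaries}

\subsection{The twisted Morse complex}\label{ss:morse}

Let $M$ be a closed connected oriented 3-manifold with $b_1(M)=1$, and let $\Sigma\subset M$ be an oriented surface generating $\Omega_2(M)\cong H^1(M;\Z)\cong\Z$. Put $\Lambda=\Q[t,t^{-1}]$ and $\wLambda=\Q(t)$. The infinite cyclic cover $\wM$ has $H_0(\wM;\Q)=\Lambda/(t-1)$ and $H_3(\wM;\Q)=0$. The universal coefficient theorem and $b_1(M)=1$ force $H_1(\wM;\Q)$ to be $\Lambda$-torsion, and $\chi(M)=0$ does the same for $H_2(\wM;\Q)$. So the twisted homology $H_*(M;\wLambda)$ is zero.

Let $\xi$ be a Morse--Smale gradient of a function $f$ with no critical point on $\Sigma$, and let $\Phi_s$ be the flow of $-\xi$. A critical point $p$ has an index $|p|$, a descending manifold $\calD_p$ and an ascending manifold $\calA_p$. Choose coorientations with $o^*(\calD_p)\wedge o^*(\calA_p)=o(M)$ at $p$. For a flow-line $\gamma$ from $p$ to $q$ with $|p|=|q|+1$, define $\ve(\gamma)=\pm1$ by
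\begin{equation}\label{eq:sign}
(-df)\wedge o^*(\calD_p)\wedge o^*(\calA_q)=\ve(\gamma)\,o(M),
\end{equation}
up to a positive factor. The matrix $\partial_{pq}=\sum_\gamma\ve(\gamma)t^{\gamma\cdot\Sigma}$ is the differential of the Morse complex computing $H_*(M;\wLambda)$. As this complex is acyclic, it has a \emph{combinatorial propagator}. This is a matrix $g_{qp}\in\wLambda$, indexed by the pairs with $|p|=|q|+1$, such that
\begin{equation}\label{eq:g}
\sum_q\partial_{aq}g_{qb}+\sum_p g_{ap}\partial_{pb}=\delta_{ab}\qquad(|a|=|b|).
\end{equation}

\subsection{Colored graphs}\label{ss:graphs}

Fix $k\geq1$. All graphs are connected and trivalent, with $2k$ vertices and $3k$ oriented edges. The $\Q$-vector space $\calA_{2k}(\wLambda)$ of \cite{GR,Wa2} is spanned by the isomorphism classes of graphs with a cyclic order at each vertex and a color in $\wLambda$ on each edge. The relations are as follows.
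\begin{itemize}
\item \emph{Linearity.} A graph is $\Q$-linear in each color.
\item \emph{Orientation reversal.} One may reverse an edge and replace its color $\phi(t)$ by $\phi(t^{-1})$.
\item \emph{Holonomy.} At a vertex, one may multiply the colors by $t$ for each incoming half-edge and by $t^{-1}$ for each outgoing one, all at once.
\item \emph{AS.} Reversing a cyclic order changes the sign.
\item \emph{IHX.} Attach a free end of an edge to one of the three half-edges at a vertex $u$. Color the new edge between $u$ and the new vertex by $1$, and order the new vertex as (new edge, attached end, old edge). The three resulting graphs sum to zero.
\end{itemize}

A \emph{labelled graph} $\Gamma$ has vertices $1,\dots,2k$ and edges $1,\dots,3k$, the edge $i$ going from $\sigma(i)$ to $\tau(i)$. We give it cyclic orders by the usual rule: the list of half-edges by edges (source first) and the list by vertices differ by an even permutation. Its class with colors $\phi_i$ is written $[\Gamma(\phi_1,\dots,\phi_{3k})]$. The rule has two consequences.
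\begin{enumerate}
\item[(L1)] Permuting the edge labels, together with the colors, preserves the class. Reversing an edge colored by $1$ changes its sign.
\item[(L2)] Let an edge colored by $1$ join two distinct vertices. Distribute the other four half-edges at these vertices in all six ways, two to each vertex. The six classes sum to zero. Indeed, they carry the signs of the six shuffles, and so form two copies of the IHX relation.
\end{enumerate}

\subsection{Configuration spaces and currents}\label{ss:conf}

Put $Y=M\times M$, with diagonal $\Delta$. Let $\pi:X\to Y$ be the real blow-up along $\Delta$, so that $\partial X$ is the bundle of tangent directions of $M$.

The space $C_{2k}(M)$ of $2k$ distinct ordered points is the interior of a compact manifold with corners $\bConf$ with the following properties \cite{AS,Les3}. For a labelled graph without self-loops, the maps $\rho_i(x)=(x_{\sigma(i)},x_{\tau(i)})$ extend smoothly to $\rho_i:\bConf\to X$. Each $\rho_i$ sends each open stratum either into $\partial X$ or into $X\setminus\partial X$. The open faces $F_J$ of codimension one are indexed by the sets $J$ of at least two vertices. A point of $F_J$ is a configuration in which exactly the points of $J$ coincide, say at $x$, together with an injection $u:J\to T_xM$ modulo translations and positive dilations. On $F_J$, the map $\rho_i$ is the direction of $u_{\tau(i)}-u_{\sigma(i)}$ if both ends of $i$ are in $J$, and the pair of positions otherwise.

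We regard smooth chains and cooriented submanifolds of $Y$ as currents. Then $d$ of a submanifold is its boundary, cooriented by putting the inward conormal first. For each $\delta>0$ there is a linear operator $R_\delta$ from currents to smooth forms that commutes with $d$ and is chain homotopic to the identity, where both $R_\delta$ and the homotopy enlarge supports by at most $\delta$ \cite[\S15]{dR}. For small $\delta$ it therefore acts on currents with local coefficients too. For a cooriented submanifold it gives, away from the boundary, a closed form representing the Thom class.

\section{\bf The count of flow-graphs}

\subsection{The flow on $M\times M$}\label{ss:flow}

The flow $\Psi_s(x,y)=(\Phi_{-s}x,\Phi_sy)$ is the negative gradient flow of $f(y)-f(x)$ on $Y$, and it is Morse--Smale. Its critical point $(q,p)$ has index $3-|q|+|p|$, descending manifold $E_{qp}=\calA_q\times\calD_p$ and ascending manifold $\calD_q\times\calA_p$. Let $Y_j$ be the union of the descending manifolds, and $N_j$ that of the ascending manifolds, of the critical points of index at most $j$. Since $\calD_q\cap\calA_p\neq\emptyset$ implies $|q|\geq|p|$, we have $\Delta\subset N_3$.

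For a Morse--Smale gradient on a closed manifold, the index drops along every flow-line joining two critical points, and every sequence of flow segments has a subsequence converging to a possibly broken one \cite{Sch}. This gives the following facts.
\begin{enumerate}
\item[(F1)] $Y_j$ is compact and $N_j$ is open. Each descending manifold of index $j$ is closed in $Y\setminus Y_{j-1}$, and each ascending manifold of index $j$ is closed in $N_j$.
\item[(F2)] For all large $s$, the map $\Psi_s$ carries a given compact subset of $N_3$ into a given neighborhood of $Y_3$.
\end{enumerate}

Let $T=\{\Psi_s(x,x)\mid s>0,\ \xi_x\neq0\}$. It consists of the pairs $(x,y)$ joined by a nonconstant flow segment. Let $T_\partial\subset\partial X$ be the set of directions of $-\xi$ at noncritical points. By (F2), a sequence that diverges in the parameters $(x,s)$ of $T$ can accumulate in $X$ only on $T_\partial\cup\pi^{-1}Y_3$. Hence
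\[ S=T\cup T_\partial\cup\pi^{-1}Y_4\subset X \]
is compact. We call $T$ and the $E_{qp}$ with $|p|=|q|+1$ the \emph{sheets} of $\xi$. Inside $Y\setminus(\Delta\cup Y_3)$ they are closed submanifolds of codimension two.

We coorient $E_{qp}$ by $o^*(\calA_q)_x\wedge o^*(\calD_p)_y$. We coorient $T$ by $d(y_2-x_2)\wedge d(y_3-x_3)$, in oriented coordinates along the flow segment in which $-\xi$ is the first coordinate vector. These conventions and (\ref{eq:sign}) are those of \cite{Wa1,Wa2}.

\subsection{General position}

The set $S$ is covered by the following sets:
\begin{enumerate}
\item[(a)] $T$ and $T_\partial$;
\item[(b)] $\pi^{-1}(\{p\}\times M)$ and $\pi^{-1}(M\times\{p\})$, for the critical points $p$;
\item[(c)] $\pi^{-1}E_{qp}$ with $\dim E_{qp}\leq4$, with the sets (b) removed.
\end{enumerate}
We call their intersections with $X\setminus\partial X$ and with $\partial X$ \emph{pieces}. The codimensions of the pieces in these two manifolds are $2$, $3$ and $6-\dim E_{qp}$, respectively.

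Let $\vec\xi=(\xi_1,\dots,\xi_{3k})$ be the gradients of Morse functions $f_1,\dots,f_{3k}$ for a metric $\mu$. We say that $\vec\xi$ is \emph{in general position} if each $\xi_i$ is Morse--Smale and if, for each labelled graph without self-loops, the map $(\rho_1,\dots,\rho_{3k})$ on each open stratum of $\bConf$ is transverse to all products of pieces of $\xi_1,\dots,\xi_{3k}$.

\begin{Lem}\label{lem:generic}
General position holds for a residual set of $(f_1,\dots,f_{3k})$, for every $\mu$. In general position, $\bigcap_i\rho_i^{-1}S(\xi_i)$ is a finite subset of $C_{2k}(M)$. At each of its points, $\rho_i$ avoids $Y_3(\xi_i)$ for all $i$, and the preimages of the sheets, one for each edge, meet transversally.
\end{Lem}

\begin{proof}
The function $f_i$ affects only the $i$-th factor. We apply the parametric transversality theorem to countably many compact parts of the pieces. It is then enough to see that the variations $f+\lambda h$ displace each piece, at each of its points, in every normal direction.

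For $T_\partial$ and for (b), prescribe $dh$ at one point. Next, along a short arc of a flow-line, $\mathrm{grad}\,h$ can be any compactly supported normal field, with $h$ supported near the arc. The end of a flow segment through the arc then moves by $-\int_0^s d\Phi_{s-r}(\mathrm{grad}\,h)\,dr$, which can be any vector modulo $\xi$. For $(x,y)\in T$, use an arc between $x$ and $y$. For $(x,y)\in E_{qp}$ with $x,y$ noncritical, use an arc near $q$ on the forward orbit of $x$ and an arc near $p$ on the backward orbit of $y$. Each arc misses the other half-orbit, so $\calA_q$ and $\calD_p$ move independently. This applies also when $x=y$, and so gives the Morse--Smale condition as well.

A product of pieces has codimension at least $6k=\dim\bConf$. So it is missed by the boundary strata, and it is missed altogether if one of its factors has codimension at least $3$. The remaining intersections are transverse intersections of sheets. They form a compact discrete set.
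\end{proof}

\subsection{The invariant $\widetilde z_{2k}$}

Let $\vec\xi$ be in general position, and choose a combinatorial propagator $g^{(i)}$ for each $\xi_i$. A \emph{flow-graph} $I$ consists of a labelled graph $\Gamma$, a sheet of $\xi_i$ for each edge $i$, and a point of $C_{2k}(M)$ whose image $(x,y)$ under $\rho_i$ lies in that sheet for every $i$. If the sheet is $T$, the edge is \emph{compact} and is drawn as the flow segment from $x$ to $y$. If it is $E_{qp}$, the edge is \emph{separated} and is drawn as the two flow arcs from $x$ to $q$ and from $p$ to $y$. Take $\Sigma$ disjoint from the vertices of the flow-graphs, and let $n_i$ be the intersection number of the $i$-th edge with $\Sigma$. Color this edge by
\[ \phi_i=t^{n_i}\ \text{ if it is compact},\qquad \phi_i=-g^{(i)}_{qp}\,t^{n_i}\ \text{ if it is separated}. \]
Let $\ve(I)=\pm1$ compare the product of the coorientations of the sheets with the orientation of $M^{2k}$. Watanabe's count is
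\[ z_{2k}(\vec\xi)=\sum_I\ve(I)\,[\Gamma(\phi_1,\dots,\phi_{3k})]\in\calA_{2k}(\wLambda). \]
In \cite{Wa2} the sum also includes graphs with self-loops. These terms are zero by Lemma~\ref{lem:zero}(1) below, so we omit them. The sum is finite by Lemma~\ref{lem:generic}.

The invariant of \cite{Wa2} is
\begin{equation}\label{eq:tilde}
\widetilde z_{2k}(\vec\xi)=\sum_{\ve_i=\pm1}\Bigl(z_{2k}(\ve_1\xi_1,\dots,\ve_{3k}\xi_{3k})-z^{\mathrm{anomaly}}_{2k}(\vec\gamma_\ve)+\mu_k\,\mathrm{sign}\,W\Bigr),
\end{equation}
where all $2^{3k}$ sequences are taken in general position. Here $W$ is a 4-manifold bounded by $M$, and $\vec\gamma_\ve$ extends the fields $-\ve_i\xi_i$ to sections of a rank three bundle over $W$. The term $z^{\mathrm{anomaly}}_{2k}$ counts affine graphs in the fibers of this bundle, and $\mu_k$ is a universal constant. We need only one thing about these two terms: by definition, they are linear combinations of the classes $[\Gamma(1,\dots,1)]$.

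\begin{Thm}\label{thm:1}
The element $z_{2k}(\vec\xi)$ is independent of the Morse functions, of the metric, of the combinatorial propagators and of the choice of $\Sigma$ in its oriented bordism class. Moreover $\widetilde z_{2k}=2^{3k}z_{2k}$. In particular, $\widetilde z_{2k}$ is an invariant of the diffeomorphism type of the oriented manifold $M$ with the class of $\Sigma$.
\end{Thm}

Passing to the other generator $-\Sigma$ just replaces $t$ by $t^{-1}$ in every color.

\section{\bf Proof of Theorem~\ref{thm:1}}

\subsection{Vanishing of self-loops and of uncolored graphs}

\begin{Lem}\label{lem:zero}
The following hold in $\calA_{2k}(\wLambda)$.
\begin{enumerate}
\item A colored graph with a self-loop is zero.
\item $[\Gamma(1,\dots,1)]=0$ for every $\Gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Holonomy at the vertex of the loop fixes the color of the loop and multiplies that of the third edge by $t^{\pm1}$. So the graph is zero whenever the latter color is a multiple of $1-t$. Every element of $\wLambda$ is such a multiple.

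(2) We may assume that $\Gamma$ has no self-loop. Let $e_1,e_2,e_3$ be the edges at a vertex $v$, in their cyclic order and oriented away from $v$. Put $c(t)=(1+t)/(1-t)$, so that $c(t^{-1})=-c(t)$. Let $A_j$ be the class of $\Gamma$ with the two edges at $v$ other than $e_j$ colored by $c$, and with all other edges colored by $1$. In $\wLambda\otimes_\Q\wLambda\otimes_\Q\wLambda$ we have, with $c_j=c(t_j)$,
\begin{equation}\label{eq:cot}
1+c_2c_3+c_3c_1+c_1c_2=\frac{4(1-t_1t_2t_3)}{(1-t_1)(1-t_2)(1-t_3)}.
\end{equation}
Use both sides to color $e_1,e_2,e_3$. Holonomy at $v$ kills the right-hand side, so
\[ [\Gamma(1,\dots,1)]=-(A_1+A_2+A_3). \]

Now detach $e_1$ from $v$. Then $e_2$ and $e_3$ merge into one edge $e$, which we orient as $e_3$. Color $e_1$ and $e$ by $c$, and the other edges by $1$. Reattach the free end of $e_1$ as in the IHX relation, and sum over all half-edges at all remaining vertices. The sum is zero by IHX. The two terms from the ends of an edge colored by $1$ cancel by AS. The term from $e_1$ itself has a self-loop. Only the two ends of $e$ are left. The end belonging to $e_2$ gives the cyclic order $(e_2,e_1,e_3)$, hence $-A_2$. The end belonging to $e_3$ gives the order $(e_3,e_1,e_2)$, with $e_2$ colored by $c$ and pointing toward $v$, hence $-A_3$. Thus $A_2+A_3=0$. In the same way $A_3+A_1=A_1+A_2=0$, so all $A_j$ are zero.
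\end{proof}

\begin{Rem}
The lemma depends on $1-t$ being invertible, as it is in \cite{Wa2}; it fails for colors in $\Lambda$. It does not come from a collapse of the whole target space. For example, let $GL_2(\Z)$ act on $\Q(x,y)$ by monomial substitutions, and put
\[ \ell(F)=\sum_{A\in GL_2(\Z)}\mathrm{Res}_{y=3}\,\mathrm{Res}_{x=2}\,(F\circ A)\,dx\,dy. \]
The points $A(2,3)$ are distinct, and a term is zero unless two polar curves of $F$ meet at $A(2,3)$. So the sum is finite and $\ell$ is $GL_2(\Z)$-invariant. Send the dumbbell graphs to $0$ and the theta graph $\Theta(\phi_1,\phi_2,\phi_3)$ to $\ell\bigl(\phi_1(x)\phi_2(y)\phi_3(1/xy)\bigr)$. This respects all the relations, since IHX reads $\Theta(\phi,\psi(t),1)=\Theta(\phi,\psi(t^{-1}),1)$ modulo dumbbells. It takes the value $1$ on $\Theta(\frac1{t-2},\frac1{t-3},1)$. Hence $\calA_2(\wLambda)\neq0$.
\end{Rem}

\subsection{An integral that is independent of choices}

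Let $L$ be the following local system of real vector spaces on $Y$. Its stalk at $(x,y)$ is the rank one module over $\wLambda\otimes_\Q\R$ generated by the paths from $x$ to $y$, subject to $\gamma'=t^{(\gamma'-\gamma)\cdot\Sigma}\gamma$. An $L$-valued form is locally a finite sum of real forms times flat sections. By \S\ref{ss:morse}, $L$ has zero homology on each $\{x\}\times M$. The Leray--Serre spectral sequence and Poincar\'e duality give
\begin{equation}\label{eq:acyclic}
H^*(Y;L)=0.
\end{equation}

For a labelled graph $\Gamma$ and a point $(x_v)\in(M\setminus\Sigma)^{2k}$, define an $\R$-linear map
\begin{align*}
w_\Gamma:\bigotimes_i L_{(x_{\sigma(i)},x_{\tau(i)})}&\to\calA_{2k}(\wLambda)\otimes_\Q\R,\\
\bigotimes_i\phi_i\gamma_i&\mapsto[\Gamma(\phi_1t^{\gamma_1\cdot\Sigma},\dots,\phi_{3k}t^{\gamma_{3k}\cdot\Sigma})].
\end{align*}
When a point $x_v$ crosses $\Sigma$, the colors change by Holonomy. So $w_\Gamma$ extends to a flat map over $M^{2k}$. Replacing $\Sigma$ by a homologous surface changes $\gamma\cdot\Sigma$ by $m(y)-m(x)$, for an integer-valued function $m$ of the end points. This is again Holonomy. Thus $L$ and $w_\Gamma$ depend only on the class of $\Sigma$.

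Fix an open tubular neighborhood $U$ of $\Delta$, so that $\pi^{-1}U\cong[0,1)\times\partial X$. The constant paths extend to a flat section $\one$ of $L$ over $U$. We identify real forms over $U$ with their products with $\one$. An $L$-valued form on $X$ is
\begin{itemize}
\item \emph{short} if it is a real form with compact support in $\pi^{-1}U$;
\item \emph{long} if it is the pullback of an $L$-valued form on $Y$;
\item \emph{admissible} if it is the sum of a short form and a long form.
\end{itemize}
Coorient $\Delta$ by $d(y_1-x_1)\wedge d(y_2-x_2)\wedge d(y_3-x_3)$ in oriented coordinates. A \emph{propagator form} is a closed 2-form $\eta+\beta$ on $X$, with $\eta$ short and $\beta$ long, such that $d\beta$ is a real Thom form of $\Delta$ with compact support in $U$. Such forms exist by Lemma~\ref{lem:form} below.

We will use twice that a product $[0,r)\times O$, with $O$ a manifold, has zero compactly supported de Rham cohomology. A primitive is obtained by integrating from the open end of $[0,r)$.

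\begin{Lem}\label{lem:unique}
Any two propagator forms differ by $d$ of an admissible 1-form.
\end{Lem}

\begin{proof}
Write the difference as $\eta+\beta$. Then $d\beta=d\lambda$ for a real 2-form $\lambda$ with compact support in $U$. The long form $\beta-\lambda$ is closed, so it has a long primitive by (\ref{eq:acyclic}). The short form $\eta+\lambda$ is closed, so it has a short primitive.
\end{proof}

\begin{Lem}\label{lem:stokes}
For propagator forms $\omega_1,\dots,\omega_{3k}$, the sum
\[ Z=\sum_\Gamma\int_{\bConf}w_\Gamma(\rho_1^*\omega_1\wedge\dots\wedge\rho_{3k}^*\omega_{3k}) \]
over the labelled graphs without self-loops is independent of the $\omega_i$.
\end{Lem}

\begin{proof}
Change one $\omega_i$ at a time. By Lemma~\ref{lem:unique} and Stokes' theorem, it suffices to show that
\[ \sum_\Gamma\int_{F_J}w_\Gamma(\rho_1^*\theta_1\wedge\dots\wedge\rho_{3k}^*\theta_{3k})=0 \]
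for each face $F_J$ and all admissible forms $\theta_i$ of total degree $6k-1$. By multilinearity we may assume that each $\theta_i$ is short or long, and we call the edge $i$ short or long accordingly. Let $\Gamma_J$ consist of the vertices in $J$ and the short edges between them. On $F_J$, the edges of $\Gamma_J$ have color $1$. The integrand depends on $u:J\to T_xM$ only through the directions of these edges. Let $m$ be the least valence in $\Gamma_J$.

\emph{Case $m=0$, or $m=1$ and $|J|\geq3$.} Move $u_v$ for a vertex $v$ of valence $m$, along its edge if $m=1$. At every point of $F_J$ this gives a nonzero tangent vector that changes no position and no direction of an edge of $\Gamma_J$. The integrand has top degree and is annihilated by this vector, so it is zero.

\emph{Case $m=1$ and $|J|=2$.} Here $\Gamma_J$ is a single edge. Group $\Gamma$ with the other graphs obtained by distributing the four adjacent half-edges as in (L2). All other edges with both ends in $J$ are long, so the pulled back forms are the same throughout the group. The six maps $w_\Gamma$ sum to zero by (L2). Members of the group with a self-loop are missing from our sum, but they have $w_\Gamma=0$ by Lemma~\ref{lem:zero}(1).

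\emph{Case $m=2$.} Let $v$ be the bivalent vertex of $\Gamma_J$ with the least label. Let its edges $i$ and $j$ join it to $a$ and $b$, respectively, where $a=b$ is allowed. The involution $u_v\mapsto u_v'=u_a+u_b-u_v$ is defined on $F_J$ outside a null set and reverses the orientation. It satisfies $u'_v-u_b=u_a-u_v$ and $u'_v-u_a=u_b-u_v$. Define $\Gamma'$ by letting $i$ join $v$ to $b$ and $j$ join $v$ to $a$, where each of them enters $v$ in $\Gamma'$ exactly when it leaves $v$ in $\Gamma$. Then $\Gamma'$ arises from $\Gamma$ by exchanging two edge labels and reversing both or neither of these edges. By (L1), the involution carries the integrand of $\Gamma$ to that of $\Gamma'$. The two integrals are therefore opposite. Since $\Gamma\mapsto\Gamma'$ is an involution on the graphs of this case, their sum is zero.

\emph{Case $m=3$.} Since $\Gamma$ is connected, $\Gamma_J=\Gamma$. The integrand is a real form times $[\Gamma(1,\dots,1)]$, which is zero by Lemma~\ref{lem:zero}(2).
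\end{proof}

\subsection{A propagator form from the gradient flow}

Fix a Morse--Smale gradient $\xi$ and a combinatorial propagator $g$. We give $\Delta$ the flat coefficient $\one\in L$, and we give $T$ the coefficient represented by the flow segment. We give $E_{qp}$ the coefficient represented by the path $x\to q\to p\to y$ whose outer parts follow the flow and whose middle part has intersection number $0$ with $\Sigma$. The flow $\Psi_s$ acts on coefficients by parallel transport. Then
\[ P=T-\sum_{|p|=|q|+1}g_{qp}E_{qp} \]
is an $L$-valued current on $Y\setminus(\Delta\cup Y_3)$. Under $\gamma\mapsto t^{\gamma\cdot\Sigma}$, the coefficients of its sheets are exactly the colors in the definition of $z_{2k}$.

\begin{Lem}\label{lem:form}
Let $V$ be an open neighborhood of $S$ in $X$, and let $K\subset Y\setminus(\Delta\cup Y_3)$ be compact. For all small $\delta>0$, there is a propagator form that is supported in $V$ and equals $R_\delta P$ on $K$.
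\end{Lem}

\begin{proof}
\emph{Step 1: capping off the diagonal.} Let $B_{qp}\subset E_{qp}$ be the product of small closed discs around $q$ in $\calA_q$ and around $p$ in $\calD_p$, bounded by level sets of $f$. Give it the coorientation and the coefficient of $E_{qp}$, and put $G=\sum g_{qp}B_{qp}$. The cycle $\Delta+dG$ lies in $N_3$. We claim that it bounds there.

By (F1), $N_j\setminus N_{j-1}$ is a disjoint union of contractible closed submanifolds of $N_j$ of codimension $j$, namely the ascending manifolds of index $j$. By the Thom isomorphism, $H_*(N_j,N_{j-1};L)$ is concentrated in degree $j$, and its classes are determined by their intersections with these submanifolds. Hence $H_3(N_2;L)=0$, and $H_3(N_3;L)$ injects into $H_3(N_3,N_2;L)$. The latter has the basis $[B_{ab}]$ with $|a|=|b|$. In this basis,
\begin{equation}\label{eq:classes}
\begin{split}
[\Delta]&=\sum_a(-1)^{|a|}[B_{aa}],\\
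[dB_{qp}]&=(-1)^{|q|}\Bigl(\sum_a\partial_{aq}[B_{ap}]-\sum_b\partial_{pb}[B_{qb}]\Bigr).
\end{split}
\end{equation}
Indeed, $\Delta$ meets $\calD_a\times\calA_b$ only when $a=b$, at the point $(a,a)$. The sign there is that of the map $(x,y)\mapsto y-x$ on $T_a\calD_a\oplus T_a\calA_a$, which is $(-1)^{|a|}$. The intersections with $\partial B_{qp}$ correspond to the flow-lines $\gamma$ from $a$ to $q$ (with $b=p$) and from $p$ to $b$ (with $a=q$). Each carries the factor $t^{\gamma\cdot\Sigma}$. The inward conormal is $-df$ for the disc in $\calA_q$ and $df$ for the disc in $\calD_p$. By (\ref{eq:sign}),
\begin{align*}
o^*(\calD_a)\wedge(-df)\wedge o^*(\calA_q)&=(-1)^{|q|}\ve(\gamma)\,o(M),\\
df\wedge o^*(\calD_p)\wedge o^*(\calA_b)&=-\ve(\gamma)\,o(M).
\end{align*}
In the second case the Leibniz rule contributes a further $(-1)^{|q|}$. This proves (\ref{eq:classes}).

The coefficient of $[B_{ab}]$ in $[\Delta+dG]$ is therefore
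\[ (-1)^{|a|}\Bigl(\delta_{ab}-\sum_q\partial_{aq}g_{qb}-\sum_pg_{ap}\partial_{pb}\Bigr), \]
which is zero by (\ref{eq:g}). So there is a finite smooth 4-chain $H$ in $N_3$ with $d(H-G)=\Delta$.

\emph{Step 2: flowing for a finite time.} For $0<\epsilon<s$, let $T_{[\epsilon,s]}$ be the chain swept out by $\Psi_r\Delta$ for $\epsilon\leq r\leq s$, cooriented as $T$. The coordinates of \S\ref{ss:flow} show that $dT_{[\epsilon,s]}=\Psi_\epsilon\Delta-\Psi_s\Delta$. Hence the finite chain
\[ Q=T_{[\epsilon,s]}-\Psi_sG+\Psi_sH \]
satisfies $dQ=\Psi_\epsilon\Delta$.

The preimages in $X$ of the first two terms lie in $S$. By (F2), for large $s$ the third term is so close to $Y_3$ that its preimage lies in $V$ and that it misses a neighborhood of $K$. Each sheet meets a small compact neighborhood of $K$ in a compact set. So, for small $\epsilon$ and large $s$, we have $Q=P$ near $K$ and $\pi^{-1}(\mathrm{supp}\,Q)\subset V$.

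Choose an open neighborhood $O$ of $S\cap\partial X$ in $\partial X$, and $r>0$, such that $V'=[0,r)\times O$ lies in $V\cap\pi^{-1}U$ and misses $\pi^{-1}K$. The compact set $S\setminus V'$ is disjoint from $\partial X$, and $\pi^{-1}(\Psi_\epsilon\Delta)\subset S$. By taking $\epsilon$ small, we can thus also arrange that $\pi^{-1}(\Psi_\epsilon\Delta)\subset V'$ and that $T_{[0,\epsilon]}$ lies in $U$.

\emph{Step 3: smoothing.} For small $\delta$, the long form $\beta=R_\delta Q$ is supported in $V$ and equals $R_\delta P$ on $K$. Its differential $R_\delta(\Psi_\epsilon\Delta)$ is a real Thom form of $\Delta$ in $U$, whose pullback to $X$ has compact support in $V'$. So there is a real 2-form $\eta$ with compact support in $V'$ such that $d\eta=-d\beta$. The form $\eta+\beta$ has the required properties.
\end{proof}

\subsection{End of the proof}

Let $\vec\xi$ be in general position, with any combinatorial propagators. For each $\Gamma$ without self-loops, take disjoint small closed balls in $C_{2k}(M)$ centered at the finitely many points of $\bigcap_i\rho_i^{-1}S(\xi_i)$. By Lemma~\ref{lem:generic}, we may assume that their images under $\rho_i$ avoid $\Delta\cup Y_3(\xi_i)$. Let $K_i$ be the union of these images over all $\Gamma$. By compactness of $\bConf$, there are open neighborhoods $V_i$ of $S(\xi_i)$ such that $\bigcap_i\rho_i^{-1}V_i$ lies in the union of the balls for every $\Gamma$. Compute $Z$ with the forms $\omega_i$ that Lemma~\ref{lem:form} gives for $\xi_i$, $g^{(i)}$, $V_i$ and $K_i$.

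The integrand vanishes outside the balls. On a ball it is $w_\Gamma\bigl(\bigwedge_i\rho_i^*R_\delta P(\xi_i)\bigr)$. Expand this as a sum over the choices of one sheet for each edge. Each term is a product of Thom forms of the preimages of the chosen sheets, times their coefficients. If these preimages have no common point in the ball, the term is zero for small $\delta$. Otherwise they meet only at the center, transversally, and define a flow-graph $I$. The integral of the term is then $\ve(I)[\Gamma(\phi_1,\dots,\phi_{3k})]$. Summing, we get
\[ z_{2k}(\vec\xi)=Z\quad\text{in }\calA_{2k}(\wLambda)\otimes_\Q\R. \]
By Lemma~\ref{lem:stokes}, the right-hand side does not depend on the Morse data, and it involves $\Sigma$ only through its class. Since $\calA_{2k}(\wLambda)$ injects into $\calA_{2k}(\wLambda)\otimes_\Q\R$, the first assertion follows.

By Lemma~\ref{lem:zero}(2), both correction terms in (\ref{eq:tilde}) are zero. The remaining $2^{3k}$ terms are equal by the first assertion, so $\widetilde z_{2k}=2^{3k}z_{2k}$. Finally, an orientation-preserving diffeomorphism transports all the data and preserves the count. \qed

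\end{document}
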